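\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathrm H}
\newcommand{\pp}{\mathrm P}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

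\begin{document}

\title[Vertical and conical square functions]{The exact range of comparison for vertical and conical square functions of an elliptic operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_w$ be a divergence form elliptic operator with complex coefficients and degeneracy $w\in A_2$. We consider the square functions built from its heat and Poisson semigroups and from their gradients. We prove that each conical square function is controlled by the corresponding vertical one in $L^p(v\,dw)$, for all $0<p<\infty$ and all $v\in A_\infty(w)$. For the opposite inequality we find, for every operator and every individual weight, the first exponent at which it fails. For the standard heat square functions, it holds for a given pair $(p,v)$ if and only if the local solutions of $L_wh=0$, or their gradients, satisfy a weighted reverse H\"older inequality. When $v\equiv1$ this means exactly $p<p_+(L_w)$, or $p<q_+(L_w)$.
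\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L=-\operatorname{div}(A\nabla)$ be uniformly elliptic on $\R^n$, with bounded complex coefficients. The $L^p$ theory of its vertical square functions was developed by P.~Auscher \cite{Au}. It is governed by the intervals $(p_-(L),p_+(L))$ and $(q_-(L),q_+(L))$ on which $e^{-tL}$ and $\sqrt t\,\nabla e^{-tL}$ are uniformly bounded. Muckenhoupt weights were added in \cite{AM3}, and operators with an $A_2$ degeneracy were treated in \cite{CR,CMR}. The conical square functions, which define the Hardy spaces of \cite{HM,HMM}, were studied in \cite{AHM,MP,CMP}.

For an arbitrary function on the upper half-space, the vertical functional controls the conical one in $L^p$ when $p\ge2$, and is controlled by it when $p\le2$. P.~Auscher, S.~Hofmann and J.M.~Martell \cite{AHM} showed that nothing more is true in that generality. C.~Prisuelos-Arribas \cite{P} found that square functions coming from $L$ behave better. Consider
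\[
\mathsf s_{2,\hh}f(x)=\Big(\int_0^\infty|t^2Le^{-t^2L}f(x)|^2\frac{dt}t\Big)^{\frac12},\qquad
\mathcal S_{2,\hh}f(x)=\Big(\iint_{|x-y|<t}|t^2Le^{-t^2L}f(y)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{\frac12},
\]
and let $\mathsf g_{0,\hh}$ and $\mathrm G_{0,\hh}$ be defined in the same way with $t\nabla$ in place of $t^2L$. According to \cite[Theorem 1.1]{P}, $\mathcal S_{2,\hh}$ is controlled by $\mathsf s_{2,\hh}$ in $L^p(v)$ if $p>p_-(L)$ and $v\in A_{p/p_-(L)}$. The opposite inequality holds if $p<p_+(L)$ and $v\in RH_{(p_+(L)/p)'}$. The same is true for the gradient pair, with $q_\pm(L)$. We know of no later enlargement of these ranges for general complex coefficients.

We show that the first pair of hypotheses can be dropped, and we replace the second pair by a necessary and sufficient condition. In the case just described our results read as follows.

\begin{theorem}\label{thm:intro}
Let $0<p<\infty$ and $v\in A_\infty$. Norm inequalities below are understood for all $f\in L^2(\R^n)$.
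\begin{enumerate}
\item[(a)] $\|\mathcal S_{2,\hh}f\|_{L^p(v)}\lesssim\|\mathsf s_{2,\hh}f\|_{L^p(v)}$ and $\|\mathrm G_{0,\hh}f\|_{L^p(v)}\lesssim\|\mathsf g_{0,\hh}f\|_{L^p(v)}$.
\item[(b)] $\|\mathsf s_{2,\hh}f\|_{L^p(v)}\lesssim\|\mathcal S_{2,\hh}f\|_{L^p(v)}$ if and only if
\begin{equation}\label{eq:introRH}
\Big(\frac1{v(B)}\int_B|h|^p\,v\,dx\Big)^{\frac1p}\lesssim\Big(\frac1{|2B|}\int_{2B}|h|^2\,dx\Big)^{\frac12}
\end{equation}
for every ball $B$ and every weak solution of $Lh=0$ in $2B$.
\item[(c)] $\|\mathsf g_{0,\hh}f\|_{L^p(v)}\lesssim\|\mathrm G_{0,\hh}f\|_{L^p(v)}$ if and only if \eqref{eq:introRH} holds with $\nabla h$ in place of $h$ on both sides.
\end{enumerate}
In particular, the first pair has equivalent norms in $L^p(\R^n)$ exactly when $0<p<p_+(L)$, and the second pair exactly when $0<p<q_+(L)$.
\end{theorem}

The hypotheses of \cite{P} imply the conditions in (b) and (c). Example \ref{ex:meyers} shows that the condition in (c) can hold for exponents far beyond $q_+(L)$. Theorem \ref{thm:intro} also shows that, for $0<p\le2$, the Hardy space $H^p_L$ of \cite{HM,HMM} may be defined by the vertical function $\mathsf s_{2,\hh}$. Characterizations of this kind were known for self-adjoint operators with Gaussian bounds, see \cite{DLY} and \cite[Section 4.2]{LYYY}.

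The full statements, in Section \ref{sec:main}, cover degenerate operators $L_w$, the Poisson semigroup, and all the powers of $\sqrt{L_w}$ allowed in \cite{P}. The table lists the ranges of $p$ in \cite[Theorems 3.1 and 3.2]{P} and here. The notation is that of Sections \ref{sec:prelim} and \ref{sec:main}, with $\cW=\cW_v^w$ and $\tilde q=\max\{r_w,q_-\}$. The number $(p_+)_w^*$ is a Sobolev exponent of $p_+$.
\[
\begin{array}{l|cc|cc}
&\multicolumn{2}{c|}{\text{conical}\lesssim\text{vertical}}&\multicolumn{2}{c}{\text{vertical}\lesssim\text{conical}}\\
&\text{\cite{P}}&\text{here}&\text{\cite{P}}&\text{here}\\ \hline
\text{heat}&\cW(p_-,\infty)&(0,\infty)&\cW(0,p_+)&(0,\fp_0(v))\\
\text{Poisson}&\cW(p_-,(p_+)^*_w)&(0,\infty)&\cW(p_-,p_+)&(0,\fp_0(v))\\
\nabla\text{ heat}&\cW(\tilde q,\infty)&(0,\infty)&\cW(0,q_+)&(0,\fp_1(v))\\
\nabla\text{ Poisson}&\cW(\tilde q,q_+)&(0,\infty)&\cW(\tilde q,q_+)&(0,\fp_1(v))
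\end{array}
\]
Each interval in the last column contains the one to its left, and the inequality fails at its right endpoint whenever that is finite.

Our proofs use the equation satisfied by the semigroup, and several of their ideas come from earlier work. Part (a) follows the classical scheme that combines a mean value inequality with small exponent and a vector-valued maximal inequality \cite{FS,ST}. Describing an $L^p$ estimate by a reverse H\"older inequality for null solutions is an idea of Z.~Shen \cite{Sh1}, who treated Riesz transforms; see also \cite{AC}, and \cite{Sh2} for weighted $L^2$ estimates of gradients. Our good-$\lambda$ argument is modelled on \cite{CP,Sh1,AM1}. Two further tools are needed here. Proposition \ref{prop:transfer} carries a weighted reverse H\"older inequality over from null solutions to arbitrary functions, with an error involving only a high power of $L_w$. Lemma \ref{lem:ext} extends a local solution to a compactly supported function resembling the molecules of \cite{HM}. It provides the test functions for the converse statements.

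Section \ref{sec:prelim} collects the known facts that we use, and Section \ref{sec:main} states the results. The local estimates are in Section \ref{sec:aux} and the proofs of the theorems are in Section \ref{sec:proofs}. Section \ref{sec:unweighted} contains estimates for Lebesgue measure and an example.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$, $w\in A_2$ and $v\in A_\infty(w)$. We write $dw=w\,dx$ and $d\nu=v\,dw$. For a ball or cube $B$ and $0<p<\infty$, set
\[
\av{g}_{p,B}=\Big(\frac1{w(B)}\int_B|g|^p\,dw\Big)^{\frac1p},\qquad
\av{g}^v_{p,B}=\Big(\frac1{\nu(B)}\int_B|g|^p\,d\nu\Big)^{\frac1p},
\]
and $\cM_pg(x)=\sup_{B\ni x}\av g_{p,B}$, where the supremum is over balls. The radius of $B$ is $r_B$, and $\lambda B$ is the concentric ball of radius $\lambda r_B$. Unless another measure is indicated, norms and inner products are taken with respect to $dw$.

\subsection{Muckenhoupt weights}
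The classes $A_p(w)$ and $RH_s(w)$ are the usual ones, with $dw$ as the underlying measure. Let
\[
r_w=\inf\{r:w\in A_r\}<2,\qquad \fs_v(w)=\inf\{s:v\in RH_{s'}(w)\}.
\]
As in \cite{P}, $\cW_v^w(p_0,q_0)$ is the set of $p\in(p_0,q_0)$ with $v\in A_{p/p_0}(w)\cap RH_{(q_0/p)'}(w)$, the first condition being omitted if $p_0=0$ and the second if $q_0=\infty$. Thus $\cW_v^w(0,q_0)=(0,q_0/\fs_v(w))$.

Both $w$ and $\nu$ are doubling, and
\begin{equation}\label{eq:doubling}
w(\lambda B)\lesssim\lambda^{n\hat r}w(B),\qquad\lambda\ge1,\quad \hat r>r_w.
\end{equation}
We mostly take $\hat r=2$. Given $p$, every small $\rho>0$ satisfies $\rho<\min\{1,p\}$ and $v\in A_{p/\rho}(w)$. We call such a $\rho$ \emph{admissible for $p$}. In that case
\begin{equation}\label{eq:Ap}
\av g_{\rho,B}\lesssim\av g^v_{p,B},\qquad \|\cM_\rho g\|_{L^p(\nu)}\lesssim\|g\|_{L^p(\nu)}.
\end{equation}
The letter $\fs$ denotes any number larger than $\fs_v(w)$. For $E\subset B$ we have
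\begin{equation}\label{eq:RHs}
\av g^v_{p,B}\lesssim\av g_{p\fs,B},\qquad\frac{\nu(E)}{\nu(B)}\lesssim\Big(\frac{w(E)}{w(B)}\Big)^{1/\fs}.
\end{equation}

By \cite{FKS} (see \cite[Theorem 2.1]{CMR}) there are exponents $1<\sigma<2<\bar\sigma$ such that, for $u\in H^1(B,w)$ with $w$-mean $u_B$,
\begin{equation}\label{eq:poincare}
\av{u-u_B}_{\sigma,B}\lesssim r_B\av{\nabla u}_{\sigma,B},\qquad
\av{u-u_B}_{\bar\sigma,B}\lesssim r_B\av{\nabla u}_{2,B}.
\end{equation}
Also $\av u_{2,B}\lesssim r_B\av{\nabla u}_{2,B}$ for $u\in H^1_0(B,w)$.

We use two standard improvements of reverse H\"older inequalities. Part (a) is in \cite[Theorem 2]{IN} and \cite[Theorem B.1]{BCF}. Part (b) is Gehring's lemma \cite[Theorem 3.22]{BB}.

\begin{lemma}\label{lem:gehring}
In a doubling metric measure space, with averages taken for its measure, let $\Omega$ be a ball, $0<p_0<p_1<\infty$ and $g\in L^{p_1}_{\rm loc}(\Omega)$. Suppose that $\av g_{p_1,B}\lesssim\av g_{p_0,2B}$ whenever $2B\subset\Omega$. Then, for the same balls:
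\begin{enumerate}
\item[(a)] $\av g_{p_1,B}\lesssim\av g_{\rho,2B}$ for every $\rho>0$;
\item[(b)] $\av g_{p_1+\epsilon,B}\lesssim\av g_{p_1,2B}$ for some $\epsilon>0$ depending only on the constants and exponents involved.
\end{enumerate}
\end{lemma}

In this lemma and in the local estimates below, the factor $2$ can be replaced by any other factor larger than $1$, by covering with smaller balls. We do so without comment.

\subsection{Elliptic operators}
Let $A$ be a bounded measurable complex matrix with $\operatorname{Re}A\xi\cdot\bar\xi\gtrsim|\xi|^2$. From now on
\[
L=L_w=-w^{-1}\operatorname{div}(wA\nabla)
\]
is the maximal accretive operator on $L^2(w)$ given by the form $\int A\nabla f\cdot\overline{\nabla g}\,dw$ on $H^1(w)$. It is sectorial of angle less than $\pi/2$, and $L^*$ is an operator of the same type. We denote by $p_+(L_w)$ and $q_+(L_w)$ the suprema of the exponents $p$ for which $e^{-tL}$ and $\sqrt t\,\nabla e^{-tL}$, respectively, are uniformly bounded on $L^p(w)$. The infima are $p_-(L_w)$ and $q_-(L_w)$.

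On a ball $B$, the identity $Lu=g$ is meant in the weak sense, with $u\in H^1(B,w)$. If $g=0$ we say that $u$ is \emph{$L$-harmonic} in $B$. We write $u\in\mathscr E_N(B)$ if $L^ju\in H^1(B,w)$ for $0\le j<N$ and $L^Nu\in L^2(B,w)$. It is convenient to set
\[
D_{2j}=L^j,\qquad D_{2j+1}=\nabla L^j,\qquad j\ge0.
\]

For a function $F$ on $\R^{n+1}_+$ define
\[
\cV F(x)=\Big(\int_0^\infty|F(x,t)|^2\frac{dt}t\Big)^{\frac12},\qquad
\cA^\alpha F(x)=\Big(\iint_{|x-y|<\alpha t}|F(y,t)|^2\frac{dw(y)\,dt}{t\,w(B(y,t))}\Big)^{\frac12},
\]
and $\cA=\cA^1$. By doubling, $\cA^\alpha F(x)^2\approx\int_0^\infty\av{F(t)}^2_{2,B(x,\alpha t)}\frac{dt}t$.

All our square functions have the form $\cV F$ or $\cA F$, where for $f\in L^2(w)$
\begin{equation}\label{eq:F}
U(t)=L^{m/2}e^{-(t\sqrt L)^\kappa}f,\qquad F(t)=t^{m+d}D_dU(t).
\end{equation}
Here $\kappa=2$ gives the heat semigroup and $\kappa=1$ the Poisson semigroup. The index $d\in\{0,1\}$ records the presence of a gradient, and $m\ge0$ is an integer with $m+d\ge1$. In the notation of \cite{P}, the pair $(\cV F,\cA F)$ is $(\mathsf s^w_{m,\hh}f,\mathcal S^w_{m,\hh}f)$ if $(\kappa,d)=(2,0)$, and $(\mathsf g^w_{m,\hh}f,\mathrm G^w_{m,\hh}f)$ if $(\kappa,d)=(2,1)$. For $\kappa=1$ one replaces $\hh$ by $\pp$.

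The map $t\mapsto U(t)$ is smooth with values in $\dom(L^N)$, for every $N$. In the variable $\tau=t^\kappa$ it solves
\begin{equation}\label{eq:pde}
Lu=-\partial_\tau u\quad(\kappa=2),\qquad\qquad Lu=\partial_\tau^2u\quad(\kappa=1).
\end{equation}
By \cite[Theorem 3.1]{CMP},
\begin{equation}\label{eq:conicalbdd}
\|\cA F\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}\qquad\text{if $\kappa=2$, $m$ is even and $2\le p<\infty$.}
\end{equation}

Translating and dilating $A$, $w$ and $v$ together, or multiplying the weights by constants, changes none of the constants in this paper. We may therefore assume that any one given ball is $B(0,1)$ and has measure $1$ for both $w$ and $\nu$.

\subsection{Off-diagonal estimates}
Only estimates in $L^2(w)$ are needed. Let $E,E'$ be closed sets and fix $\omega<\pi/2$ close to $\pi/2$. For $i\ge0$, $d\in\{0,1\}$ and $|\arg\zeta|=\omega$,
\begin{align}
\|\one_E\,t^iD_ie^{-t^2L}\one_{E'}\|_{L^2(w)\to L^2(w)}&\lesssim e^{-c\dist(E,E')^2/t^2},\label{eq:gaffney}\\
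\|\one_ED_d(\zeta-L)^{-1}\one_{E'}\|_{L^2(w)\to L^2(w)}&\lesssim|\zeta|^{\frac d2-1}e^{-c|\zeta|^{1/2}\dist(E,E')}.\label{eq:resolvent}
\end{align}
See \cite[Lemma 2.10]{CR} and \cite[Section 2]{CMR}. The cases $i>2$ of \eqref{eq:gaffney} follow by composition.

\subsection{Extrapolation and change of angle}
For every measurable $F$ on $\R^{n+1}_+$ and $0<p<\infty$,
\begin{align}
\Big\|\Big(\int_0^\infty\big(\cM_\rho F(t)\big)^2\frac{dt}t\Big)^{\frac12}\Big\|_{L^p(\nu)}&\lesssim\|\cV F\|_{L^p(\nu)},&&\rho\text{ admissible for }p,\label{eq:FS}\\
\|\cA^\alpha F\|_{L^p(\nu)}&\lesssim\|\cA F\|_{L^p(\nu)},&&\alpha\ge1,\label{eq:angle}\\
\|\cV F\|_{L^\rho(w)}&\lesssim\|\cA F\|_{L^\rho(w)},&&0<\rho\le2.\label{eq:AHM}
\end{align}
The first is the weighted Fefferman--Stein inequality. It follows from \eqref{eq:Ap} when $p=2$, and then by extrapolation \cite[Theorem A.1]{CMP}. The second is \cite[Proposition 4.9]{CMP}. The third is \cite[Proposition 2.1(b) and Remark 2.2]{AHM}.

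\section{Main results}\label{sec:main}

\subsection{Norm comparison for vertical and conical square functions}
In this subsection $(\kappa,d,m)$ is fixed and $F$ is given by \eqref{eq:F}. One direction of the comparison needs no hypothesis.

\begin{theorem}\label{thm:A}
For all $w\in A_2$, $v\in A_\infty(w)$, $0<p<\infty$ and $f\in L^2(w)$,
\[
\|\cA F\|_{L^p(v\,dw)}\lesssim\|\cV F\|_{L^p(v\,dw)}.
\]
\end{theorem}

The other direction is decided by the following condition.

\begin{definition}
Let $d\in\{0,1\}$ and $0<p<\infty$. We say that $\cR_d(p,v)$ holds if
\[
\av{D_dh}^v_{p,B}\le C\av{D_dh}_{2,2B}
\]
for all balls $B$ and all $L$-harmonic functions $h$ in $2B$, with $C$ independent of both. We let $\fp_d(v)$ be the supremum of such $p$.
\end{definition}

Lemma \ref{lem:open} shows that $\cR_d(p,v)$ holds if and only if $p<\fp_d(v)$.

\begin{theorem}\label{thm:B}
Let $w\in A_2$, $v\in A_\infty(w)$ and $0<p<\infty$. Consider the inequality
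\begin{equation}\label{eq:VA}
\|\cV F\|_{L^p(v\,dw)}\lesssim\|\cA F\|_{L^p(v\,dw)},\qquad f\in L^2(w).
\end{equation}
\begin{enumerate}
\item[(a)] If $p<\fp_d(v)$, then \eqref{eq:VA} holds.
\item[(b)] If $p\ge\fp_d(v)$ and $\frac{nr_w}2\big(1-\frac{\fp_d(v)}p\big)<m+d$, then \eqref{eq:VA} fails. In particular it fails at $p=\fp_d(v)$, when this number is finite.
\item[(c)] If $\kappa=2$ and $m$ is even, then \eqref{eq:VA} fails for every $p\ge\fp_d(v)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus \eqref{eq:VA} is equivalent to $\cR_d(p,v)$ for the heat semigroup with $m$ even, and for either semigroup when $m+d\ge nr_w/2$. In the remaining cases $(0,\fp_d(v))$ is still the largest interval starting at $0$ on which \eqref{eq:VA} holds. There we do not decide whether \eqref{eq:VA} can hold again for the large exponents not covered by (b).
\end{remark}

\subsection{The critical exponents}
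\begin{theorem}\label{thm:C}
Let $2<p<\infty$ and $d\in\{0,1\}$. Then $\cR_d(p,1)$ holds if and only if $t^dD_de^{-t^2L}$ is uniformly bounded on $L^p(w)$. Consequently $\fp_0(1)=p_+(L_w)$, $\fp_1(1)=q_+(L_w)$, and the corresponding families are not uniformly bounded at these endpoints when they are finite. Moreover,
\[
\fp_0(v)\ge\frac{p_+(L_w)}{\fs_v(w)},\qquad\fp_1(v)\ge\frac{q_+(L_w)}{\fs_v(w)}.
\]
\end{theorem}

Theorem \ref{thm:intro} and the next statement follow at once from these three theorems.

\begin{corollary}\label{cor:main}
For both semigroups, $\|\cV F\|_{L^p(v\,dw)}\approx\|\cA F\|_{L^p(v\,dw)}$ for all $p\in\cW_v^w(0,p_+(L_w))$ if $d=0$, and for all $p\in\cW_v^w(0,q_+(L_w))$ if $d=1$.
\end{corollary}

\section{Auxiliary results}\label{sec:aux}

We begin with solutions of \eqref{eq:pde}. A \emph{cylinder} of radius $r$ is a set $W=B(x,r)\times(\tau_0-r^\kappa,\tau_0+r^\kappa)$. Cylinders are the balls of the metric $\max\{|x-x'|,|\tau-\tau'|^{1/\kappa}\}$, for which $dw\,d\tau$ is doubling. Averages over cylinders refer to this measure.

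The point of the next lemma for $d=1$ is that only the spatial gradient appears on the right. The device of subtracting a weighted spatial mean goes back to \cite{GS}.

\begin{lemma}\label{lem:spacetime}
Let $W=B\times I$ be a cylinder of radius $r$. Let $u$ solve \eqref{eq:pde} in $2W$, and be smooth in $\tau$ on the closed time interval of $2W$, with values in $H^1(2B,w)$. Then, for $d\in\{0,1\}$, $i\ge d$ and $\rho>0$,
\begin{equation}\label{eq:spacetime}
\sup_{\tau\in I}\,r^{i-d}\av{D_iu(\tau)}_{2,B}\lesssim\av{D_du}_{\rho,2W}.
\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$ and let $0\le\eta\le1$ be a smooth cutoff supported in $2W$. Write $\|\cdot\|$ for the norm of $L^2(2W,dw\,d\tau)$. Testing the equation with $\eta^{2k}u$ gives Caccioppoli's inequality
\[
\|\eta^k\nabla u\|\lesssim\|\eta^{k-1}u\|,\qquad k\ge1.
\]
If $\kappa=1$, it gives the same bound for $\|\eta^k\partial_\tau u\|$. If $\kappa=2$, we test with $\eta^4\partial_\tau u$ and apply Caccioppoli's inequality to the solution $\partial_\tau u$:
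\[
\|\eta^2\partial_\tau u\|^2\lesssim\|\eta\nabla u\|\big(\|\eta^3\nabla\partial_\tau u\|+\|\eta^2\partial_\tau u\|\big)\lesssim\|u\|\,\|\eta^2\partial_\tau u\|.
\]
By iteration, each $\partial_\tau^ju$ and $\nabla\partial_\tau^ju$ is bounded in $L^2(W)$ by a multiple of $\|u\|$. Since $L^ju$ is a time derivative of $u$ up to sign, the Sobolev inequality in $\tau$ gives \eqref{eq:spacetime} for $d=0$ and $\rho=2$. The cases $i=0,1$ and \eqref{eq:poincare} now show that $\av u_{\bar\sigma,W}\lesssim\av u_{2,2W}$, and the same holds on all subcylinders. Lemma \ref{lem:gehring}(a) completes the case $d=0$.

For $d=1$, choose $0\le\phi\in C_c^\infty(2B)$ equal to $1$ on $B$, and put $c(\tau)=\int u(\tau)\phi\,dw\big/\int\phi\,dw$. The equation gives $|\partial_\tau^{2/\kappa}c(\tau)|\lesssim\av{\nabla u(\tau)}_{1,2B}$. Let $P$ be the Taylor polynomial of $c$ of degree $2/\kappa-1$ at the centre of $I$. Then $|c-P|\lesssim\av{\nabla u}_{1,2W}$ in $2W$. Together with \eqref{eq:poincare} this yields
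\[
\av{u-P}_{\sigma,2W}\lesssim\av{\nabla u}_{\sigma,2W}.
\]
Now $P$ is constant if $\kappa=2$ and affine if $\kappa=1$, so $u-P$ also solves \eqref{eq:pde}. Moreover $D_i(u-P)=D_iu$ for $i\ge1$. The case $d=0$, applied to $u-P$, therefore gives \eqref{eq:spacetime} for $d=1$ and $\rho=\sigma$. In particular $\av{\nabla u}_{2,W}\lesssim\av{\nabla u}_{\sigma,2W}$, also on subcylinders. As $\sigma<2$, Lemma \ref{lem:gehring}(a) applies again.
\end{proof}

We record two consequences. If $h$ is $L$-harmonic in $2B$, it is a stationary solution of \eqref{eq:pde}. By \eqref{eq:Ap},
\begin{equation}\label{eq:harmonic}
\av{D_dh}_{2,B}\lesssim\av{D_dh}^v_{q,2B}\qquad\text{for every }q>0.
\end{equation}
Next, let $U$ and $F$ be as in \eqref{eq:F}, and cover $B(x,\alpha t)$ by balls of radius $t/4$. For $\alpha\ge1$, $i\ge d$ and $\rho>0$ we obtain
\begin{equation}\label{eq:whitney}
t^{m+i}\av{D_iU(t)}_{2,B(x,\alpha t)}\lesssim\Big(\int_{t/2}^{2t}\av{F(s)}^\rho_{\rho,B(x,2\alpha t)}\frac{ds}s\Big)^{1/\rho}.
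\end{equation}

\begin{lemma}\label{lem:open}
We have $\fp_d(v)>0$ and $\fp_d(1)>2$. Condition $\cR_d(p,v)$ holds if and only if $p<\fp_d(v)$.
\end{lemma}

\begin{proof}
Condition $\cR_d(2,1)$ is trivial, and $\cR_d(2/\fs,v)$ follows from \eqref{eq:RHs}. The condition passes to smaller exponents by H\"older's inequality. If $\cR_d(p,v)$ holds, then \eqref{eq:harmonic} gives $\av{D_dh}^v_{p,B}\lesssim\av{D_dh}^v_{p/2,4B}$ whenever $h$ is $L$-harmonic in $4B$. Lemma \ref{lem:gehring}(b), for the measure $\nu$, then gives $\cR_d(p+\epsilon,v)$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $d\in\{0,1\}$, $d\le i\le2N$, $u\in\mathscr E_N(2B)$ and $r=r_B$. Then
\[
r^i\av{D_iu}_{2,B}\lesssim r^d\av{D_du}_{2,2B}+r^{2N}\av{L^Nu}_{2,2B}.
\]
\end{lemma}

\begin{proof}
Take $r=1$ and $\eta\in C_c^\infty(2B)$ with $\one_B\le\eta\le1$. Put $X_i=\|\eta^iD_iu\|_{L^2(2B)}$. We claim that
\[
X_i^2\lesssim X_{i-1}(X_i+X_{i+1}),\qquad 0<i<2N.
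\]
For $i=2j+1$, test the identity $L(L^ju)=L^{j+1}u$ with $\eta^{2i}L^ju$ and use ellipticity. For $i=2j$, test $L(L^{j-1}u)=L^ju$ with $\eta^{2i}L^ju$. In both cases the Cauchy--Schwarz inequality gives the claim.

It follows that $X_i\le\epsilon X_{i+1}+C_\epsilon X_{i-1}$ for every $\epsilon>0$. By induction on $i$, we get $X_i\le\epsilon X_{i+1}+C'_\epsilon X_d$ for $d<i<2N$ and every $\epsilon>0$. Hence $X_i\lesssim X_{2N}+X_d$.
\end{proof}

The following proposition is the main step towards Theorem \ref{thm:B}.

\begin{proposition}\label{prop:transfer}
Assume $\cR_d(q,v)$, and let $N\ge2n$ and $\rho>0$. For every ball $B$ and every $u\in\mathscr E_N(2B)$,
\begin{equation}\label{eq:transfer}
\av{D_du}^v_{q,B}\lesssim\av{D_du}_{\rho,2B}+r_B^{2N-d}\av{L^Nu}_{2,2B}.
\end{equation}
\end{proposition}

\begin{proof}
To each cube $Q$ of side $\ell(Q)$ attach the concentric ball $B_Q$ of radius $2\sqrt n\,\ell(Q)$. Fix a cube $Q_0$ of side $1$, and let $\mathscr Q_k$ be the family of its dyadic subcubes of side $2^{-k}$. If $\hat Q$ is the parent of $Q$, then $B_Q\subset B_{\hat Q}$. If $Q\subset R$ and $\ell(Q)\le\ell(R)/8$, then $2B_Q\subset\frac12B_R$. Define
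\[
Y_k(g)=\Big(\sum_{Q\in\mathscr Q_k}\frac{\nu(Q)}{\nu(Q_0)}\av g^q_{2,B_Q}\Big)^{1/q},\qquad\theta=\min\{1,q\}.
\]
Then $Y_k^\theta$ is subadditive. Lebesgue differentiation and Fatou's lemma give $\av g^v_{q,Q_0}\le\liminf_kY_k(g)$, and \eqref{eq:doubling} gives $Y_k(g)\lesssim2^{kn}Y_0(g)$.

\emph{Step 1: harmonic functions.} Let $R\in\mathscr Q_i$, let $h$ be $L$-harmonic in $B_R$, and let $k\ge i$. Then
\begin{equation}\label{eq:step1}
\sum_{Q\in\mathscr Q_k,\ Q\subset R}\nu(Q)\av{D_dh}^q_{2,B_Q}\lesssim\nu(R)\av{D_dh}^q_{2,B_R}.
\end{equation}
For $k<i+3$ this follows from doubling. For $k\ge i+3$, use \eqref{eq:harmonic} and the bounded overlap of the balls $2B_Q$. They bound the sum by a multiple of $\int_{\frac12B_R}|D_dh|^q\,d\nu$, and $\cR_d(q,v)$ applies.

\emph{Step 2: two recursive inequalities.} Let $g\in\mathscr E_1(B_{Q_0})$. For each dyadic $R\subset Q_0$, let $h_R$ be the $L$-harmonic function in $B_R$ with $g-h_R\in H_0^1(B_R,w)$. The energy estimate and Poincar\'e's inequality give
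\[
\av{D_d(g-h_R)}_{2,B_R}\lesssim\ell(R)^{2-d}\av{Lg}_{2,B_R}\le\ell(R)\av{Lg}_{2,B_R}.
\]
Hence $\av{D_d(h_R-h_{\hat R})}_{2,B_R}\lesssim\ell(R)\av{Lg}_{2,B_{\hat R}}$. If $Q_0\supset Q_1\supset\dots\supset Q_k=Q$ are the ancestors of $Q\in\mathscr Q_k$, then on $B_Q$
\[
g=h_{Q_0}+\sum_{i=1}^k(h_{Q_i}-h_{Q_{i-1}})+(g-h_Q).
\]
We apply \eqref{eq:step1} to $h_{Q_0}$ and to each difference $h_R-h_{\hat R}$, and sum over $R\in\mathscr Q_i$. The result is
\begin{equation}\label{eq:rec1}
Y_k(D_dg)^\theta\lesssim Y_0(D_dg)^\theta+\sum_{i=0}^k\big(2^{-i}Y_i(Lg)\big)^\theta.
\end{equation}
The same decomposition with the mean $g_{B_R}$ in place of $h_R$ gives, by \eqref{eq:poincare},
\begin{equation}\label{eq:rec2}
Y_k(g)^\theta\lesssim Y_0(g)^\theta+\sum_{i=0}^k\big(2^{-i}Y_i(\nabla g)\big)^\theta.
\end{equation}

\emph{Step 3: the case $\rho=2$.} Let $u\in\mathscr E_N(2B_{Q_0})$ and $\Lambda=\sum_{i=d}^{2N}Y_0(D_iu)$. Say that $g$ has \emph{order} $\gamma\ge0$ if $Y_k(g)\lesssim2^{k\gamma}\Lambda$ for all $k$. Then $L^Nu$ has order $n$. For $i\le k$ we have
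\[
2^{-i}2^{i\gamma}\le2^{-i/2}2^{k\gamma'},\qquad\gamma'=\max\{\gamma-\tfrac12,0\}.
\]
So each use of \eqref{eq:rec1} or \eqref{eq:rec2} lowers the order from $\gamma$ to $\gamma'$. If $d=0$, we use \eqref{eq:rec1} along the chain $L^Nu,L^{N-1}u,\dots,u$. If $d=1$, we use \eqref{eq:rec1} and \eqref{eq:rec2} alternately along $D_{2N}u,D_{2N-1}u,\dots,D_1u$. Both chains have at least $2n$ steps, so $D_du$ has order $0$. By Lemma \ref{lem:interp},
\[
\av{D_du}^v_{q,Q_0}\lesssim\Lambda\lesssim\av{D_du}_{2,2B_{Q_0}}+\av{L^Nu}_{2,2B_{Q_0}}.
\]
Rescaling and covering $B$ by small cubes, we obtain \eqref{eq:transfer} for $\rho=2$.

\emph{Step 4: general $\rho$.} Put $\Theta=|D_du|+r_B^{2N-d}\av{L^Nu}_{2,2B}$. Since $2N-d\ge n$, \eqref{eq:doubling} shows that
\begin{equation}\label{eq:monotone}
r_{B'}^{2N-d}\av{L^Nu}_{2,2B'}\lesssim r_B^{2N-d}\av{L^Nu}_{2,2B}\qquad\text{if }2B'\subset2B.
\end{equation}
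By Lemma \ref{lem:open}, $\cR_d(2+\epsilon,1)$ holds for some $\epsilon>0$. Step 3 for this exponent and weight gives $\av\Theta_{2+\epsilon,B'}\lesssim\av\Theta_{2,2B'}$ for all such $B'$. By Lemma \ref{lem:gehring}(a), $\av\Theta_{2,\frac32B}\lesssim\av\Theta_{\rho,2B}$. Finally, Step 3 for $(q,v)$ gives $\av{D_du}^v_{q,B}\lesssim\av\Theta_{2,\frac32B}$.
\end{proof}

For an interval $J\subset(0,\infty)$, write $\|g_t\|_J(x)=\big(\int_J|g_t(x)|^2\frac{dt}t\big)^{1/2}$.

\begin{corollary}\label{cor:vector}
Assume $\cR_d(q,v)$. Let $0<\rho\le2$, and let $t\mapsto u_t$ be continuous from $J$ to $\dom(L^{2n})$. Then, for every ball $B$,
\[
\big\langle\|D_du_t\|_J\big\rangle^v_{q,B}\lesssim\big\langle\|D_du_t\|_J\big\rangle_{\rho,2B}+r_B^{4n-d}\big\langle\|L^{2n}u_t\|_J\big\rangle_{2,2B},
\]
with a constant independent of $J$.
\end{corollary}

\begin{proof}
Given finitely many $u_j\in\dom(L^{2n})$, apply \eqref{eq:transfer} to $\sum_j\varepsilon_ju_j$, where the $\varepsilon_j$ are independent random signs. Raise to the power $q$ and take expectations. On the left we use Khintchine's inequality. On the right we use
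\[
\mathbb E\Big\langle\sum_j\varepsilon_jg_j\Big\rangle^q_{s,2B}\lesssim\Big\langle\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\rangle^q_{s,2B},\qquad s\in\{\rho,2\}.
\]
This follows from Khintchine's inequality, together with Minkowski's inequality if $q\ge s$ and Jensen's inequality if $q<s$. We have thus proved the claim for step functions of $t$. For compact $J$, approximate $u_t$ uniformly by step functions and use Fatou's lemma. General $J$ follows by monotone convergence.
\end{proof}

Multiplication by a cutoff does not preserve $\dom(L)$ when $A$ is rough. The last lemma is a substitute.

\begin{lemma}\label{lem:ext}
Let $B=B(0,1)$ with $w(B)=1$. Let $h$ be $L$-harmonic in $2B$, with $\av h_{2,2B}\le1$. Given integers $M\ge0$ and $N\ge\max\{M+1,2n\}$, there is $b\in\dom(L^N)$, supported in $\overline{2B}$, such that
\[
L^Mb=h\ \text{ in }B,\qquad\sum_{j<N}\|L^jb\|_{L^2(w)}+\|L^Nb\|_{L^\infty}\lesssim1.
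\]
\end{lemma}

\begin{proof}
Let $G$ be the solution operator of the Dirichlet problem for $L$ in $2B$, and put $u=G^Mh$. Then $u\in\mathscr E_N(2B)$, $L^Mu=h$, $L^Nu=0$ and $\|u\|_{L^2(2B)}\lesssim1$. Choose a real $\eta\in C_c^\infty(\frac53B)$ equal to $1$ on $\frac43B$. Set $Z_0=\supp\nabla\eta$ and $Z=2B\setminus\overline B$.

For $g\in\mathscr E_1(2B)$ and $\psi\in\dom(L^*)$, the product rule gives
\[
(\eta g,L^*\psi)=(\eta Lg,\psi)+\int_{Z_0}\big(g\,A\nabla\eta\cdot\overline{\nabla\psi}-A\nabla g\cdot\nabla\eta\,\overline\psi\big)\,dw.
\]
Let $\phi\in\dom(L^{*N})$, and use this identity with $g=L^ju$ and $\psi=(L^*)^{N-j-1}\phi$, for $0\le j<N$. The norms $\|D_iu\|_{L^2(Z_0)}$ are bounded, by Lemma \ref{lem:interp}. Writing $D_i^*$ for the operators $D_i$ formed with $L^*$, we get
\[
|(\eta u,L^{*N}\phi)|\lesssim\sum_{i<2N}\|D_i^*\phi\|_{L^2(Z_0)}\lesssim\|\phi\|_{L^1(Z)}+\|L^{*N}\phi\|_{L^2(Z)}.
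\]
For the second inequality, cover $Z_0$ by finitely many balls $B'$ with $4B'\subset Z$. On each of them apply Lemma \ref{lem:interp} and then Proposition \ref{prop:transfer} to $L^*$, with $d=0$, $q=2$, $v=1$ and $\rho=1$.

Thus $(\eta u,L^{*N}\phi)$ is a bounded antilinear functional of the pair $(\phi|_Z,L^{*N}\phi|_Z)\in L^1(Z)\oplus L^2(Z)$. By the Hahn--Banach theorem there are $g_1\in L^\infty(Z)$ and $g_2\in L^2(Z)$, with bounded norms, such that
\[
(\eta u+g_2,L^{*N}\phi)=(g_1,\phi),\qquad\phi\in\dom(L^{*N}).
\]
Here $g_1$ and $g_2$ are extended by zero. The adjoint of $L^{*N}$ is $L^N$, so $b=\eta u+g_2$ lies in $\dom(L^N)$ and $L^Nb=g_1$. The intermediate powers are bounded by the moment inequality $\|L^jb\|_2\lesssim\|b\|_2+\|L^Nb\|_2$. Finally, $b=u$ in $B$ and $L$ is local, so $L^Mb=h$ in $B$.
\end{proof}

By locality, each $L^jb$ is also supported in $\overline{2B}$.

\section{Proof of the main results}\label{sec:proofs}

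\subsection{Norm comparison for vertical and conical square functions}

\subsubsection{Proof of Theorem \ref{thm:A}}
Let $\rho$ be admissible for $p$. By \eqref{eq:whitney} with $i=d$ and $\alpha=1$, and H\"older's inequality in $s$,
\[
\av{F(t)}^2_{2,B(x,t)}\lesssim\int_{t/2}^{2t}\big(\cM_\rho F(s)(x)\big)^2\frac{ds}s.
\]
Integrate against $dt/t$ and apply \eqref{eq:FS}. \qed

\subsubsection{Proof of Theorem \ref{thm:B}, part (a)}
Fix $q$ with $p<q<\fp_d(v)$, and let $\rho$ be admissible for $p$, hence for $q$. Put $S=\cA^{12}F$. In view of \eqref{eq:angle}, we may assume that $S\in L^p(\nu)$. It suffices to prove $\|V\|_{L^p(\nu)}\lesssim\|S\|_{L^p(\nu)}$ for $V=\|F(t)\|_J$ and $J=[1/R,R]$, uniformly in $R>1$.

For a ball $B$ of radius $r$ we have $V\le V'_B+V''_B$, where
\[
V_B'=\|F(t)\|_{J\cap(0,r)},\qquad V_B''=\|F(t)\|_{J\cap[r,\infty)}.
\]
We claim that
\begin{equation}\label{eq:split}
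\av{V_B'}_{\rho,B}\lesssim\av S_{\rho,2B},\qquad\av{V_B''}^v_{q,B}\lesssim\av V_{\rho,2B}+\inf_BS.
\end{equation}
The first estimate is \eqref{eq:AHM} applied to $F\one_{B\times(0,r)}$, whose conical functional is at most $S\one_{2B}$.

For the second we apply Corollary \ref{cor:vector} to $u_t=t^{m+d}U(t)$. If $x\in B$ and $t\ge r$, then $2B\subset B(x,3t)$ and $\av g_{2,2B}\lesssim(t/r)^n\av g_{2,B(x,3t)}$. The square of the last term in that corollary is therefore at most
\begin{multline*}
\int_r^\infty\Big(\frac rt\Big)^{2(4n-d)}\av{t^{m+4n}L^{2n}U(t)}^2_{2,2B}\frac{dt}t
\lesssim\int_0^\infty\av{t^{m+4n}L^{2n}U(t)}^2_{2,B(x,3t)}\frac{dt}t\\
\lesssim\int_0^\infty\av{F(s)}^2_{2,B(x,12s)}\frac{ds}s\approx S(x)^2.
\end{multline*}
Here we used \eqref{eq:whitney} with $i=4n$, $\alpha=3$ and $\rho=2$. This proves \eqref{eq:split}.

If $r=1/R$, then $V=V_B''$, and $\av V_{2,2B}\le C_R\inf_BS$ by doubling. So \eqref{eq:split} gives $\av V^v_{p,B}\le C_R\inf_BS$. Summing over a boundedly overlapping cover by such balls shows that $V\in L^p(\nu)$. By \eqref{eq:Ap}, $\cM_\rho V\in L^p(\nu)$ as well.

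The open set $\Omega_\lambda=\{\cM_\rho V>\lambda\}$ thus has finite $\nu$-measure, and we decompose it into Whitney cubes. Let $K$ be large and $0<\gamma<1$. Consider a Whitney cube $Q$ containing a point where $\cM_\rho S\le\gamma\lambda$. Let $B$ be a concentric ball, of radius comparable to $\ell(Q)$, which contains $3Q$ and meets the complement of $\Omega_\lambda$. By \eqref{eq:split},
\[
\av{V_B'}_{\rho,B}\lesssim\gamma\lambda,\qquad\av{V_B''}^v_{q,B}\lesssim\lambda.
\]
If a ball $B'$ meets $Q$ and is not contained in $B$, then a fixed dilate of $B'$ meets the complement of $\Omega_\lambda$, and so $\av V_{\rho,B'}\lesssim\lambda$. For $K$ large it follows that
\[
Q\cap\Omega_{K\lambda}\subset\{x\in Q:\cM_\rho(V_B'\one_B)>cK\lambda\}\cup\{x\in Q:\cM_\rho(V_B''\one_B)>cK\lambda\}.
\]
By the weak type $(1,1)$ of $\cM_1$, the first set has $w$-measure $\lesssim\gamma^\rho w(Q)$. By \eqref{eq:RHs}, its $\nu$-measure is $\lesssim\gamma^{\rho/\fs}\nu(Q)$. The second set has $\nu$-measure $\lesssim K^{-q}\nu(Q)$, because $\cM_\rho$ is bounded on $L^q(\nu)$. Summing over $Q$,
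\[
\nu(\Omega_{K\lambda})\le C\big(K^{-q}+\gamma^{\rho/\fs}\big)\nu(\Omega_\lambda)+\nu(\{\cM_\rho S>\gamma\lambda\}).
\]
Since $q>p$, we can choose $K$ and then $\gamma$ so that $CK^p(K^{-q}+\gamma^{\rho/\fs})\le\frac12$. Integrating against $\lambda^{p-1}d\lambda$ and absorbing, we conclude that
\[
\|V\|_{L^p(\nu)}\le\|\cM_\rho V\|_{L^p(\nu)}\lesssim\|\cM_\rho S\|_{L^p(\nu)}\lesssim\|S\|_{L^p(\nu)}.\qed
\]

In the remaining proofs we verify conditions of the form $\cR_d(p,v)$. It is enough to consider the following \emph{normalized situation}:
\[
B=B(0,1),\qquad w(B)=\nu(B)=1,\qquad Lh=0\text{ in }2B,\qquad\av h_{2,2B}\le1,
\]
and to show that $\|D_dh\|_{L^p(B,\nu)}\lesssim1$. For $d=1$, this reduction is obtained by subtracting from $h$ its mean and using \eqref{eq:poincare}.

\subsubsection{Proof of Theorem \ref{thm:B}, part (b)}
Suppose that \eqref{eq:VA} holds. We shall deduce $\cR_d(p,v)$, which contradicts $p\ge\fp_d(v)$ by Lemma \ref{lem:open}. Choose $q<\fp_d(v)$, $\hat r>r_w$ and $\epsilon>0$ such that
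\begin{equation}\label{eq:choice}
\delta:=\frac{n\hat r}2\Big(1-\frac qp\Big)<m+d-\epsilon.
\end{equation}
Let $\rho$ be admissible for $q$. Put $a=m+2$, let $M>m+d+n$ be a large integer, and set $N=M+a+2n+1$. In the normalized situation, take $b$ from Lemma \ref{lem:ext} and define
\[
f=(1+L^{\kappa/2})^aL^{M-m/2}b\in L^2(w).
\]
Then $U(t)=e^{-(t\sqrt L)^\kappa}(1+L^{\kappa/2})^aL^Mb$, and
\[
\int_0^\infty t^{\kappa a}e^{-t^\kappa}U(t)\frac{dt}t=\frac{\Gamma(a)}\kappa L^Mb
\]
with convergence in $H^1(w)$. Since $\kappa a>m+d$, the Cauchy--Schwarz inequality gives $|D_dh|\lesssim\cV F$ almost everywhere in $B$. By \eqref{eq:VA}, it remains to prove that $\|\cA F\|_{L^p(\nu)}\lesssim1$.

The function $g=(1+L)^Nb$ is supported in $\overline{2B}$ and satisfies $\|g\|_2\lesssim1$. Represent $L^jU(t)$ as a Cauchy integral of the resolvent applied to $g$, along the rays $|\arg\zeta|=\omega$. By \eqref{eq:resolvent}, for $0\le i\le4n$ and any closed set $E$,
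\begin{equation}\label{eq:decay}
\begin{aligned}
\|D_iU(t)\|_{L^2(E)}&\lesssim\int_0^\infty s^{M+\frac i2}(1+s)^{a-N}e^{-c\sqrt s\,(t+\dist(E,2B))}\frac{ds}s\\
&\lesssim\big(1+t+\dist(E,2B)\big)^{-2M}.
\end{aligned}
\end{equation}
Fix a unit ball $B'=B(x',1)$ and put $\Lambda=(1+|x'|)^{-M}$. Note that $w(B')\gtrsim(1+|x'|)^{-2n}$. For $x\in B'$, \eqref{eq:decay} gives
\begin{equation}\label{eq:large}
\int_1^\infty\av{F(t)}^2_{2,B(x,t)}\frac{dt}t\lesssim(1+|x'|)^{2n}\int_1^\infty t^{2(m+d)}(t+|x'|)^{-4M}\frac{dt}t\lesssim\Lambda^2.
\end{equation}

To handle $t<1$, set $\Theta=\|t^\epsilon D_dU(t)\|_{(0,1)}$ and $\Xi=\|t^\epsilon L^{2n}U(t)\|_{(0,1)}$. By \eqref{eq:decay},
\[
\av\Theta_{2,8B'}+\av\Xi_{2,8B'}\lesssim\Lambda.
\]
As $\cR_d(q,v)$ holds, Corollary \ref{cor:vector} gives $\av\Theta^v_{q,4B'}\lesssim\Lambda$. Hence the function $H=\cM_\rho(\Theta\one_{4B'})+\Lambda$ satisfies $\av H^v_{q,B'}\lesssim\Lambda$.

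For $x\in B'$ and $0<r\le1$ we have the two bounds
\[
\av\Theta_{2,B(x,r)}\lesssim H(x),\qquad\av\Theta_{2,B(x,r)}\lesssim r^{-n\hat r/2}\Lambda.
\]
The first is Corollary \ref{cor:vector} for exponent $2$ and weight $1$, with the term in $\Xi$ estimated as in \eqref{eq:monotone}. The second follows from \eqref{eq:doubling}. Their geometric mean is
\[
\av\Theta_{2,B(x,r)}\lesssim r^{-\delta}\Lambda^{1-q/p}H(x)^{q/p}.
\]
Splitting $(0,1)$ into dyadic intervals and using \eqref{eq:choice}, we find
\[
\Big(\int_0^1\av{F(t)}^2_{2,B(x,t)}\frac{dt}t\Big)^{\frac12}\lesssim\sum_{k\ge0}2^{-k(m+d-\epsilon)}\av\Theta_{2,B(x,2^{-k})}\lesssim\Lambda^{1-q/p}H(x)^{q/p}.
\]
Together with \eqref{eq:large}, this gives $\av{\cA F}^v_{p,B'}\lesssim(1+|x'|)^{-M}$. By doubling, $\nu(B')$ grows at most polynomially in $|x'|$. For $M$ large we may therefore sum over $x'\in n^{-1/2}\mathbb Z^n$, and we obtain $\|\cA F\|_{L^p(\nu)}\lesssim1$. \qed

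\subsubsection{Proof of Theorem \ref{thm:B}, part (c)}
Let $\kappa=2$ and $m=2k$, and suppose that \eqref{eq:VA} holds. We shall prove $\cR_d(q,v)$ for every $q<p$. This gives $p\le\fp_d(v)$, and equality is excluded by part (b).

In the normalized situation, take $b$ from Lemma \ref{lem:ext} with $M\ge2n$ large and $N=M+1$. Let $f=L^{M+1}b$. This function is bounded and supported in $\overline{2B}$. By \eqref{eq:RHs} and \eqref{eq:conicalbdd},
\[
\av{\cA F}^v_{p,8B}\lesssim\av{\cA F}_{\max\{2,p\fs\},8B}\lesssim1.
\]
Let now $|x|\ge8$. We have $F(t)=t^{-2M-2}\,t^iD_ie^{-t^2L}b$ with $i=m+d+2M+2$. Also $w(B(x,t))\gtrsim(1+|x|/t)^{-2n}$. Thus \eqref{eq:gaffney} gives
\[
\cA F(x)^2\lesssim\int_0^\infty t^{-4M-4}\Big(1+\frac{|x|}t\Big)^{2n}e^{-c|x|^2/t^2}\frac{dt}t\lesssim|x|^{-4M-4}.
\]
For $M$ large it follows that $\|\cA F\|_{L^p(\nu)}\lesssim1$, and hence $\|\cV F\|_{L^p(\nu)}\lesssim1$.

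For $T\ge1$, Taylor's formula for the semigroup reads
\[
L^Mb=\sum_{j=0}^k\frac{T^j}{j!}L^{M+j}e^{-TL}b+\frac1{k!}\int_0^T\tau^kL^ke^{-\tau L}f\,d\tau,
\]
with convergence in $H^1(w)$. Apply $D_d$ and call the first term $E_T$. By \eqref{eq:gaffney}, $\|E_T\|_{L^2(w)}\lesssim T^{-M}$. After the substitution $\tau=t^2$, the second term is bounded pointwise by a multiple of $\int_0^{\sqrt T}t^{2-d}|F(t)|\frac{dt}t\lesssim T\,\cV F$. Therefore $|D_dh|\lesssim|E_T|+T\,\cV F$ in $B$.

Fix $\epsilon>0$ with $(1-\epsilon)p>q$. For $\lambda\ge1$ take $T=\lambda^\epsilon$. Chebyshev's inequality and \eqref{eq:RHs} give
\[
\nu(\{x\in B:|D_dh(x)|>\lambda\})\lesssim\lambda^{-2\epsilon M/\fs}+\lambda^{-(1-\epsilon)p}.
\]
If $M$ is so large that also $2\epsilon M/\fs>q$, we conclude that $\|D_dh\|_{L^q(B,\nu)}\lesssim1$. \qed

\subsection{The critical exponents}

\subsubsection*{Proof of Theorem \ref{thm:C}}
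Assume $\cR_d(p,1)$, and let $f\in L^2(w)\cap L^p(w)$. Apply Proposition \ref{prop:transfer} to $e^{-t^2L}f$ on a ball $B$ of radius $t$, and then use \eqref{eq:gaffney}:
\[
\av{t^dD_de^{-t^2L}f}_{p,B}\lesssim\sum_{j\ge1}e^{-c4^j}\av f_{2,2^jB}\lesssim\inf_B\cM_2f.
\]
Since $p>2$, summing over a boundedly overlapping cover by such balls gives the uniform bound on $L^p(w)$.

Conversely, assume this uniform bound. In the normalized situation with $v=1$, take $b$ from Lemma \ref{lem:ext} with $M=0$ and $N=2n$. Then $b=h$ in $B$, and
\[
D_db=\sum_{j<N}\frac1{j!}D_de^{-L}L^jb+\frac1{(N-1)!}\int_0^1\tau^{N-1}D_de^{-\tau L}L^Nb\,d\tau.
\]
The integral has bounded norm in $L^p(w)$, because $L^Nb$ is bounded and supported in $\overline{2B}$.

For the other terms, let $\varphi$ be bounded and supported in $B$, with $\|\varphi\|_{p'}\le1$. The function $\Phi(\tau)=(D_de^{-\tau L})^*\varphi$ satisfies $\Phi(\tau+\tau')=e^{-\tau'L^*}\Phi(\tau)$, so it solves the heat equation for $L^*$. By duality, $\|\Phi(\tau)\|_{p'}\lesssim1$ for $\tau\approx1$. Lemma \ref{lem:spacetime} for $L^*$, with $\rho=p'$ and no gradient, gives $\|\Phi(1)\|_{L^2(2B)}\lesssim1$. Hence
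\[
|(D_de^{-L}L^jb,\varphi)|=|(L^jb,\Phi(1))|\lesssim1.
\]
Thus $\|D_dh\|_{L^p(B)}\lesssim1$, which is $\cR_d(p,1)$.

The identities for $\fp_d(1)$ and the failure at the endpoints now follow from Lemma \ref{lem:open}. Finally, by \eqref{eq:RHs}, $\cR_d(p\fs,1)$ implies $\cR_d(p,v)$ for every $\fs>\fs_v(w)$. This gives the lower bounds for $\fp_d(v)$. \qed

\section{Unweighted estimates for degenerate operators, and an example}\label{sec:unweighted}

The choice $v=w^{-1}$ turns $\nu$ into Lebesgue measure.

\begin{corollary}
Let $w\in A_2$ and let $F$ be as in \eqref{eq:F}. Then $\|\cA F\|_{L^p(dx)}\lesssim\|\cV F\|_{L^p(dx)}$ for all $0<p<\infty$. The two norms are equivalent for $0<p<p_+(L_w)/r_w$ if $d=0$, and for $0<p<q_+(L_w)/r_w$ if $d=1$. In particular, they are equivalent for $0<p\le1$, whatever the degeneracy.
\end{corollary}

\begin{proof}
Directly from the definitions, $w^{-1}\in RH_{s'}(w)$ if and only if $w\in A_s$. Hence $w^{-1}\in A_\infty(w)$ and $\fs_{w^{-1}}(w)=r_w$. Apply Theorem \ref{thm:A} and Corollary \ref{cor:main}. The last assertion holds because $r_w<2<\fp_d(1)$.
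\end{proof}

We finish by computing $\fp_1(v)$ for an operator of N.~Meyers \cite{Me}. The computation shows that the reverse H\"older hypothesis on the weight in \cite{P} is not necessary.

\begin{example}\label{ex:meyers}
Let $n=2$, $w\equiv1$, $0<\alpha<1$, and
\[
A(x)=\frac{x\otimes x}{|x|^2}+\alpha^2\Big(I-\frac{x\otimes x}{|x|^2}\Big),\qquad v(x)=|x|^\beta,\quad\beta>-2.
\]
The $L$-harmonic functions in a disc centred at $0$ are the functions $h(x)=H(|x|^{\alpha-1}x)$ with $H$ harmonic in the usual sense. The mean value inequality for $\nabla H$ gives
\[
|\nabla h(x)|\lesssim(r/|x|)^{1-\alpha}\av{\nabla h}_{2,B(0,2r)},\qquad|x|<r.
\]
If instead $0\notin4B$, then $A$ is smooth on $2B$ with scale-invariant bounds, so $\sup_B|\nabla h|\lesssim\av{\nabla h}_{2,2B}$. A covering argument reduces any ball to these two cases. Hence $\cR_1(p,v)$ holds if $p(1-\alpha)<2+\beta$. The solution $h(x)=|x|^{\alpha-1}x_1$ shows that it fails otherwise. Therefore
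\[
\fp_1(|x|^\beta)=\frac{2+\beta}{1-\alpha},\qquad q_+(L)=\fp_1(1)=\frac2{1-\alpha}.
\]
By Theorems \ref{thm:A} and \ref{thm:B}, each pair of gradient square functions has equivalent norms in $L^p(|x|^\beta)$ exactly when $0<p<(2+\beta)/(1-\alpha)$.

For $\beta\le0$ we have $\fs_v(1)=2/(2+\beta)$, so the lower bound in Theorem \ref{thm:C} is attained. For $\beta>0$ we have $\fs_v(1)=1$. The range of \cite{P} then stops at $q_+(L)$, while the true endpoint is $(1+\beta/2)\,q_+(L)$.
\end{example}

\end{document}
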